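\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools,bbm,enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tod}{\xrightarrow[d]{n\to\infty}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{hypothesis}{Hypothesis H}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

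\title[A short proof of the conditional stable laws]{A Short Proof of the Conditional Stable Laws\\ for Absorbing Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassols Cornudella and Castro recently obtained a Poisson point-process limit and $\alpha$-stable laws, $0<\alpha\leq2$, for a singular observable of an absorbing Markov chain conditioned on survival. We prove these theorems under the same hypotheses, and for every non-escaping initial state, from a single comparison with independent variables. The comparison comes from a scalar recursion and the Cauchy--Schwarz inequality, and covers all values of $\alpha$ at once. It uses no factorial moments, cluster estimates, $Q$-process or perturbation theory. The same recursion also yields their conditional central limit theorem, exponential deviation bound and Poisson law for shrinking targets.
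\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For independent variables $\xi_0,\xi_1,\ldots$ with common law $\nu$, the classical stable and Poisson limit theorems come from the identity
\[
\E\Big[\prod_{j=0}^{n-1}w(\xi_j)\Big]=\nu(w)^n .
\]
The choice $w=e^{itf/B_n}$ gives the characteristic function of a normalised sum. The choice $w=e^{-h(f/B_n)}$ gives the Laplace functional of the normalised observations. In both cases, what remains is a computation with the tail of $f$. In this paper we show that the identity holds asymptotically for an absorbing Markov chain conditioned on survival, so that the same computation applies.

\subsection{Absorbing chains conditioned on survival}
Let $X_n$ be a Markov chain on a compact metric space $M$, killed at a time $\tau$. Given $\{\tau>n\}$, the state at time $n$ is approximately distributed according to the quasi-stationary measure $\mu$, while time averages are governed by the quasi-ergodic measure $\nu$. Castro, Lamb, Olic\'on-M\'endez and Rasmussen~\cite{CLOR} constructed these measures for irreducible chains with $L^1$-continuous transition densities.

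In this setting, Bassols Cornudella and Castro~\cite{BC} studied the observable $f_\beta=d_M(\cdot,x_0)^{-\beta}$, whose tail under $\nu$ has some index $\alpha$. For $\alpha<2$, they proved that its large values converge to a Poisson random measure and that its sums obey a stable law. For $\alpha=2$, they obtained a Gaussian limit on the scale $\sqrt{n\log n}$.

\subsection{Existing techniques}
The argument of~\cite{BC} has three parts. The point-process limit is obtained from factorial moments, using mixing of all orders and a count of clusters under the $Q$-process. The stable laws follow by truncation, with separate estimates for small and large jumps in three ranges of $\alpha$. The case $\alpha=2$ rests on a central limit theorem for triangular arrays, proved by expanding a perturbed eigenvalue in two function spaces. We know of no other proof of these theorems. For finite chains conditioned to avoid a set, van Vuren and Sanders~\cite{vVS} give a quantitative Poisson approximation by the Chen--Stein method.

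Without killing, comparison with independent summands is a familiar strategy. Expressing characteristic functions through iterates of a twisted operator goes back to Nagaev~\cite{Nagaev}. Aaronson--Denker~\cite{AD} and Gou\"ezel~\cite{Gouezel} compare the leading eigenvalue of that operator with the characteristic function of one summand; in~\cite{Gouezel}, as here, the error is measured against $\int|e^{itf}-1|^2$. Stable laws for stationary chains were proved by Jara--Komorowski--Olla~\cite{JKO} and Cattiaux--Manou-Abi~\cite{CMA}. Closest to our mechanism is the work of El Machkouri--Jakubowski--Voln\'y~\cite{EJV}, who obtain stable limits from an $L^2$ spectral gap and uniform integrability of the transition operator, by the Principle of Conditioning.

Two of our ingredients have counterparts in~\cite{BC}. Lemma~\ref{lem:smoothing}\,(ii) is an elementary form of the compactness argument that removes the covariances when $\alpha=2$ in~\cite[Section~8.1]{BC}. The recursion~\eqref{eq:scalar} is a finite-time version of the usual identity for the perturbed eigenvalue, used in~\cite[Sections~8 and~9]{BC}. We control its error by Duhamel's formula, so no eigenvalue has to be constructed.

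\subsection{Brief statement of the main results}
Our contribution is the following comparison, Theorem~\ref{thm:comparison}. If $|w_n|\leq1$, and $\sqrt n\,(w_n-1)$ tends to zero pointwise and is bounded in $L^2(\mu)$, then
\[
\E_x\Big[\prod_{j=0}^{n-1}w_n(X_j)\,\Big|\,\tau>n\Big]-\exp\big(n\nu(w_n-1)\big)\xrightarrow{n\to\infty}0
\]
for every non-escaping $x$. From it, and from the recursion behind it, we recover the following results of~\cite{BC}, which keep their original letters.
\begin{enumerate}[label=(R\arabic*)]
\item The Poisson point-process limit (Theorem~\ref{thm:ppp}).
\item The stable laws for all $0<\alpha\leq2$ (Theorem~\ref{thm:stable}).
\item The $L^2$ central limit theorem, the deviation bound and the Poisson law for shrinking targets (Theorems~\ref{thm:clt}--\ref{thm:poisson}).
\end{enumerate}
We do not revisit the laws of large numbers in the appendix of~\cite{BC}.

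Section~\ref{sec:setting} contains the setting and the statements. Section~\ref{sec:spectral} records two consequences of the Cauchy--Schwarz inequality, and Section~\ref{sec:comparison} proves the comparison. Sections~\ref{sec:ppp} and~\ref{sec:stable} complete the proofs of the two main results, Theorems~\ref{thm:ppp} and~\ref{thm:stable}. Section~\ref{sec:further} treats (R3). Our starting point, as in~\cite{BC}, is the spectral gap of the unperturbed killed operator from~\cite{CLOR}. For completeness, its proof is recalled in Appendix~\ref{app:gap}.

\section{Setting and statements of the main results}\label{sec:setting}

\subsection{Setting and standing hypothesis}
Let $(M,d_M)$ be a compact metric space with a Borel probability measure $\rho$ of full support. Let $X_n$ be a time-homogeneous Markov chain on $M\sqcup\{\partial\}$, where $\partial$ is absorbing, and let $\tau:=\inf\{n\geq0:X_n=\partial\}$. We write $\cP$ for the transition kernel restricted to $M$, so that $\cP^ng(x)=\E_x[g(X_n)\1_{\{\tau>n\}}]$. The set of escaping points is
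\[
Z:=\{x\in M:\cP^k(x,M)=0\text{ for some }k\geq1\}.
\]
The following assumption, taken from~\cite{BC}, is in force throughout.

\begin{hypothesis}\leavevmode
\begin{enumerate}[label=(H\arabic*)]
\item We have $\cP(x,\mathrm dy)=\kappa(x,y)\rho(\mathrm dy)$, where $x\mapsto\kappa(x,\cdot)$ is continuous from $M$ to $L^1(\rho)$.
\item We have $\rho(M\setminus Z)>0$. If $x\in M\setminus Z$ and $A\subset M\setminus Z$ is non-empty and relatively open, then $\cP^n(x,A)>0$ for some $n\geq1$.
\item For no $k\geq2$ can $M\setminus Z$ be partitioned into non-empty Borel sets $C_j$, $j\in\mathbb Z/k\mathbb Z$, such that $\{x\in M\setminus Z:\cP(x,C_j)>0\}\subset C_{j+1}$ for all $j$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[\cite{CLOR}; see also Appendix~\ref{app:gap}]\label{thm:gap}
There exist $\lambda>0$, a probability measure $\mu=m\rho$ and a continuous function $\eta\geq0$ such that $P:=\lambda^{-1}\cP$ satisfies
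\[
\mu P=\mu,\qquad P\eta=\eta,\qquad \mu(\eta)=1,\qquad \{\eta>0\}=M\setminus Z\subset\supp\mu .
\]
Moreover, there exist $C>0$ and $\theta\in(0,1)$ such that, for all bounded Borel $g:M\to\mathbb C$ and all $k\geq0$,
\begin{equation}\label{eq:gap}
\sup_M|P^kg-\eta\,\mu(g)|\leq C\theta^k\sup_M|g| .
\end{equation}
\end{theorem}

Here $\mu$ is the quasi-stationary measure, and $\nu:=\eta\mu$ is the quasi-ergodic measure.

\begin{notation}
We write $\Prob_{x,n}$ and $\E_{x,n}$ for probability and expectation under $\Prob_x(\,\cdot\mid\tau>n)$, and $S_ng:=\sum_{j=0}^{n-1}g(X_j)$. The norm $\|\cdot\|_\infty$ is the supremum over all of $M$, and $\|\cdot\|_2$ is the norm of $L^2(\mu)$. The constant $C$ may change from line to line, and never depends on the time indices.
\end{notation}

\subsection{Main results}
Fix $d>0$ and a \emph{$(\rho,d)$-admissible} point $x_0\in M\setminus Z$. This means that $0<m(x_0)<\infty$ and that, for some $C_d(x_0)\in(0,\infty)$,
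\begin{equation}\label{eq:admissible}
\rho(B_r(x_0))\sim C_d(x_0)r^d\quad\text{and}\quad\int_{B_r(x_0)}|m-m(x_0)|\dd\rho=o(r^d)\qquad\text{as }r\to0 .
\end{equation}
For $\beta>0$, let $f=f_\beta$ be given by $f(x):=d_M(x,x_0)^{-\beta}$ for $x\neq x_0$ and $f(x_0):=1$. Set
\[
\alpha:=d/\beta,\qquad c:=C_d(x_0)\eta(x_0)m(x_0),\qquad
B_n:=\begin{cases}(cn)^{1/\alpha},&0<\alpha<2,\\ \sqrt{cn\log n},&\alpha=2.\end{cases}
\]

\begin{proposition}\label{prop:tail}
We have $\nu(f>s)\sim cs^{-\alpha}$ as $s\to\infty$, and $\mu(f>s)+\nu(f>s)\leq Cs^{-\alpha}$ for all $s>0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:admissible}, $\mu(B_r(x_0))\sim m(x_0)C_d(x_0)r^d$. Since $\eta$ is continuous, $\nu(B_r(x_0))\sim cr^d$. In particular, $x_0$ is not an atom of either measure. Take $r=s^{-1/\beta}$.
\end{proof}

\subsubsection{Poisson point-process convergence}
Let $\mathcal M_p((0,\infty])$ be the space of point measures that are finite on each $[\e,\infty]$, $\e>0$, with the vague topology. Define
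\[
N_n:=\sum_{j=0}^{n-1}\delta_{f(X_j)/B_n},\qquad \upsilon_\alpha(\mathrm dy):=\alpha y^{-\alpha-1}\dd y,
\]
and let $N$ be a Poisson random measure with intensity $\upsilon_\alpha$.

\begin{maintheorem}\label{thm:ppp}
Let $0<\alpha<2$ and $x\in M\setminus Z$. Under $\Prob_{x,n}$, we have $N_n\tod N$ in $\mathcal M_p((0,\infty])$. If $I_1,\ldots,I_k$ are disjoint intervals of the form $(a,b]$ with $0<a<b\leq\infty$, then $(N_n(I_1),\ldots,N_n(I_k))$ converges in distribution to a vector of independent Poisson variables with means $\upsilon_\alpha(I_1),\ldots,\upsilon_\alpha(I_k)$.
\end{maintheorem}

\subsubsection{Conditional stable and Gaussian laws}
The centring $A_n$ and the corresponding compensator $\chi$ are
\[
A_n:=\begin{cases}0,&0<\alpha<1,\\ n\nu(f\1_{\{f\leq B_n\}}),&\alpha=1,\\ n\nu(f),&1<\alpha\leq2,\end{cases}
\qquad
\chi(y):=\begin{cases}0,&0<\alpha<1,\\ y\1_{\{y\leq1\}},&\alpha=1,\\ y,&1<\alpha\leq2.\end{cases}
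\]
Proposition~\ref{prop:tail} shows that $f\in L^1(\nu)$ when $\alpha>1$. In all cases, $A_n/B_n=n\nu(\chi(f/B_n))$.

\begin{maintheorem}\label{thm:stable}
Let $0<\alpha\leq2$ and $x\in M\setminus Z$. Under $\Prob_{x,n}$,
\[
\frac{S_nf-A_n}{B_n}\tod Z_\alpha .
\]
Here $Z_2\sim\mathcal N(0,1)$. For $\alpha<2$, the limit is the totally right-skewed $\alpha$-stable variable
\begin{equation}\label{eq:Z}
Z_\alpha:=\lim_{\e\to0}\Big(\int_{(\e,\infty]}y\,N(\mathrm dy)-\int_{(\e,\infty]}\chi\dd\upsilon_\alpha\Big),
\end{equation}
which satisfies
\begin{equation}\label{eq:Zchar}
\E[e^{itZ_\alpha}]=\exp\int_0^\infty\big(e^{ity}-1-it\chi(y)\big)\,\upsilon_\alpha(\mathrm dy),\qquad t\in\mathbb R.
\end{equation}
For $\alpha<1$, we have $Z_\alpha=\int y\,N(\mathrm dy)$ and $\E[e^{-tZ_\alpha}]=\exp(-\Gamma(1-\alpha)t^\alpha)$ for $t\geq0$.
\end{maintheorem}

\subsubsection{Central limit theorem, large deviations and shrinking targets}
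The remaining statements do not involve $x_0$.

\begin{maintheorem}\label{thm:clt}
Let $g:M\to\mathbb R$ be a Borel function in $L^2(\mu)$, and let $\overline g:=g-\nu(g)$. The series in
\[
\sigma_g^2:=\nu(\overline g^2)+2\sum_{j\geq1}\mu\big(\overline g\,P^j(\eta\overline g)\big)
\]
converges absolutely, and $\sigma_g^2\geq0$. For every $x\in M\setminus Z$, we have $n^{-1/2}S_n\overline g\tod\mathcal N(0,\sigma_g^2)$ under $\Prob_{x,n}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:deviation}
Let $h:M\to\mathbb R$ be bounded and Borel, and let $x\in M\setminus Z$. There exist $C_x,\gamma_h>0$ such that
\[
\Prob_{x,n}\big(|n^{-1}S_nh-\nu(h)|>\e\big)\leq C_xe^{-\gamma_h\e^2n}\qquad\text{for all }\e>0\text{ and }n\geq1.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:poisson}
Let $x_1\in M\setminus Z$. Let $U_n\ni x_1$ be Borel sets such that each neighbourhood of $x_1$ contains $U_n$ for all large $n$, and suppose that $n\nu(U_n)\to t\in(0,\infty)$. For every $x\in M\setminus(Z\cup\{x_1\})$, we have $S_n\1_{U_n}\tod\operatorname{Poi}(t)$ under $\Prob_{x,n}$.
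\end{maintheorem}

\section{Spectral framework}\label{sec:spectral}

Set $\Pi g:=\eta\mu(g)$ and $R_k:=P^k-\Pi$ for $k\geq0$. Since $\Pi P=\Pi$, we have
\[
R_k=(\mathrm{Id}-\Pi)P^k\qquad\text{and}\qquad R_{k+1}=R_kP .
\]
By~\eqref{eq:gap}, the functions $P^k\1$ are uniformly bounded and converge to $\eta$.

\begin{lemma}\label{lem:L2}
After increasing $\theta<1$, we have $\|R_kg\|_p\leq C\theta^k\|g\|_p$ for $k\geq0$ and $p\in\{2,\infty\}$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is~\eqref{eq:gap}. It says that the variation of the signed measure $P^k(z,\cdot)-\eta(z)\mu$ has mass at most $C\theta^k$. This variation is also dominated by $P^k(z,\cdot)+\eta(z)\mu$. Hence, by Cauchy--Schwarz,
\[
|R_kg|^2\leq C\theta^k\big(P^k|g|^2+\eta\,\mu(|g|^2)\big).
\]
Integrating against $\mu$ gives $\|R_kg\|_2^2\leq2C\theta^k\|g\|_2^2$. Replace $\theta$ by $\sqrt\theta$.
\end{proof}

The next lemma says that one step of the chain improves pointwise convergence to norm convergence. For indicator functions, part (i) is in~\cite[Section~3]{CLOR}.

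\begin{lemma}\label{lem:smoothing}
Let $v_n\geq0$ be Borel functions that tend to zero at every point of $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sup_n\|v_n\|_\infty<\infty$, then $\|Pv_n\|_\infty\to0$.
\item If $\sup_n\|v_n\|_2<\infty$, then $\|Pv_n\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $Pv_n$ tend to zero pointwise by dominated convergence, and they are equicontinuous by (H1). As $M$ is compact, the convergence is uniform.

(ii) Since $v_n^2\leq(v_n\wedge1)(1+v_n^2)$, Cauchy--Schwarz gives $(Pv_n)^2\leq P(v_n\wedge1)\,P(1+v_n^2)$. Integrating and using $\mu P=\mu$, we obtain
\[
\|Pv_n\|_2^2\leq\|P(v_n\wedge1)\|_\infty\,(1+\|v_n\|_2^2),
\]
which tends to zero by (i).
\end{proof}

\section{Comparison with independent variables}\label{sec:comparison}

\subsection{A scalar recursion}
Let $w:M\to\mathbb C$ be bounded and Borel, and let $u:=w-1$. Define
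\[
F_1:=P\1,\qquad F_{k+1}:=P(wF_k).
\]
By the Markov property, for $x\in M\setminus Z$,
\begin{equation}\label{eq:FK}
\E_{x,n}\Big[\prod_{j=0}^{n-1}w(X_j)\Big]=\frac{w(x)F_n(x)}{P^n\1(x)} .
\end{equation}
We split $F_k$ into a multiple of $\eta$ and a remainder of mean zero:
\[
F_k=a_k\eta+D_k,\qquad a_k:=\mu(F_k),\qquad D_k:=(\mathrm{Id}-\Pi)F_k .
\]

\begin{lemma}\label{lem:recursion}
We have $a_1=1$ and, for all $k\geq1$,
\begin{align}
a_{k+1}&=\nu(w)\,a_k+\mu(uD_k),\label{eq:scalar}\\
D_k&=R_k\1+\sum_{j=1}^{k-1}R_j(uF_{k-j}).\label{eq:duhamel}
\end{align}
If $|w|\leq1$, then, with $C$ independent of $w$,
\begin{equation}\label{eq:D}
\|F_k\|_\infty\leq C\qquad\text{and}\qquad\|D_k\|_p\leq C\big(\theta^k+\|P|u|\|_p\big),\quad p\in\{2,\infty\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu P=\mu$, we have $a_1=1$ and $a_{k+1}=\mu(wF_k)=a_k\mu(w\eta)+\mu(wD_k)$. This is~\eqref{eq:scalar}, because $\mu(D_k)=0$. Iterating $F_{k+1}=PF_k+P(uF_k)$ gives
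\[
F_k=P^k\1+\sum_{j=1}^{k-1}P^j(uF_{k-j}),
\]
and applying $\mathrm{Id}-\Pi$ gives~\eqref{eq:duhamel}. If $|w|\leq1$, then $|F_k|\leq P^k\1\leq C$ by induction, so $|P(uF_{k-j})|\leq CP|u|$. Writing $R_j=R_{j-1}P$ and using Lemma~\ref{lem:L2}, we see that the $j$th term of the sum in~\eqref{eq:duhamel} has norm at most $C\theta^{j-1}\|P|u|\|_p$. Summing over $j$ proves~\eqref{eq:D}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:comparison}
Let $w_n:M\to\mathbb C$ be Borel functions with $|w_n|\leq1$, and set $v_n:=\sqrt n\,|w_n-1|$. Suppose that $v_n\to0$ pointwise and $\sup_n\|v_n\|_2<\infty$. Then, for every $x\in M\setminus Z$,
\[
\E_{x,n}\Big[\prod_{j=0}^{n-1}w_n(X_j)\Big]=\exp\big(n\nu(w_n-1)\big)+o(1).
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:recursion} with $w=w_n$, leaving the dependence of $u$, $F_k$, $a_k$ and $D_k$ on $n$ implicit.

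\step{1}{The expectation equals $a_n+o(1)$.}
Since $|u|\leq2$ and $u\to0$ pointwise, Lemma~\ref{lem:smoothing}\,(i) and~\eqref{eq:D} give $\|D_n\|_\infty\to0$. Thus $F_n(x)=a_n\eta(x)+o(1)$, with $a_n$ bounded. The claim follows from~\eqref{eq:FK}, because $w_n(x)\to1$ and $P^n\1(x)\to\eta(x)>0$.

\step{2}{We have $a_n=\nu(w_n)^{n-1}+o(1)$.}
Iterate~\eqref{eq:scalar}, noting that $|\nu(w_n)|\leq1$. By Cauchy--Schwarz and~\eqref{eq:D},
\[
|a_n-\nu(w_n)^{n-1}|\leq\sum_{k=1}^{n-1}\|u\|_2\|D_k\|_2\leq C\|u\|_2\big(1+n\|P|u|\|_2\big)=C\|v_n\|_2\big(n^{-1/2}+\|Pv_n\|_2\big).
\]
This tends to zero by Lemma~\ref{lem:smoothing}\,(ii).

\step{3}{We have $\nu(w_n)^{n-1}=e^{nz_n}+o(1)$, where $z_n:=\nu(w_n-1)$.}
First, $\sqrt n\,|z_n|\leq C\mu(v_n)=C\mu(Pv_n)\to0$. Both $1+z_n$ and $e^{z_n}$ lie in the closed unit disc, so
\[
|(1+z_n)^{n-1}-e^{nz_n}|\leq|z_n|+n|1+z_n-e^{z_n}|\leq|z_n|+Cn|z_n|^2\to0 .\qedhere
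\]
\end{proof}

\section{Poisson point-process convergence}\label{sec:ppp}

In this section and the next, $\upsilon_n:=n\nu(f/B_n\in\cdot\,)$ and $T_n(y):=\upsilon_n((y,\infty))$. For $\alpha<2$, Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:T}
T_n(y)\to y^{-\alpha}\quad\text{and}\quad T_n(y)\leq Cy^{-\alpha}\qquad\text{for all }y>0.
\end{equation}
In particular, for each $a>0$, the restrictions of $\upsilon_n$ to $(a,\infty)$ are finite measures that converge weakly to the restriction of the atomless measure $\upsilon_\alpha$.

We use two standard facts from~\cite{Kallenberg}. First, $\E[e^{-N(h)}]=\exp\int(e^{-h}-1)\dd\upsilon_\alpha$ for Borel $h\geq0$, and the same formula holds for purely imaginary $h$ vanishing near zero. Second, point processes converge in distribution if their Laplace functionals converge for every continuous, compactly supported $h\geq0$ \cite[Theorem~4.11]{Kallenberg}.

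\begin{proof}[Proof of Theorem~\ref{thm:ppp}]
Let $h:(0,\infty]\to[0,\infty)$ vanish on some interval $(0,a]$ and have finitely many discontinuities. Take $w_n:=e^{-h(f/B_n)}$, so that $v_n\leq\sqrt n\,\1_{\{f>aB_n\}}$. Since $f$ is finite everywhere, $v_n\to0$ pointwise. By Proposition~\ref{prop:tail}, $\|v_n\|_2^2\leq Cn(aB_n)^{-\alpha}=O(1)$. Theorem~\ref{thm:comparison} and~\eqref{eq:T} now give
\[
\E_{x,n}[e^{-N_n(h)}]=\exp\Big(\int(e^{-h}-1)\dd\upsilon_n\Big)+o(1)\longrightarrow\exp\int(e^{-h}-1)\dd\upsilon_\alpha=\E[e^{-N(h)}].
\]
Continuous, compactly supported $h$ give the first assertion. The functions $h=\sum_js_j\1_{I_j}$ with $s_j\geq0$ give convergence of the joint Laplace transform of the counts, and hence the second.
\end{proof}

\section{Conditional stable laws for \texorpdfstring{$0<\alpha\leq2$}{0 < alpha <= 2}}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
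Fix $t\in\mathbb R$, on which $C$ may now depend, and set $\phi(y):=e^{ity}-1-it\chi(y)$. The chain appears only in Step~1. The other two steps are the classical computation for independent summands.

\step{1}{For every $0<\alpha\leq2$,}
\begin{equation}\label{eq:reduction}
\E_{x,n}\big[e^{it(S_nf-A_n)/B_n}\big]=\exp\Big(\int\phi\dd\upsilon_n\Big)+o(1).
\end{equation}
Take $w_n:=e^{itf/B_n}$, so that $v_n\leq C\sqrt n\,(f\wedge B_n)/B_n$. Since $\sqrt n/B_n\to0$, we have $v_n\to0$ pointwise. By Proposition~\ref{prop:tail},
\[
\|v_n\|_2^2\leq\frac{Cn}{B_n^2}\int_0^{B_n}2s\,\mu(f>s)\dd s\leq
\begin{cases}CnB_n^{-\alpha},&\alpha<2,\\ CnB_n^{-2}(1+\log B_n),&\alpha=2,\end{cases}
\]
for large $n$, and both bounds are $O(1)$. Apply Theorem~\ref{thm:comparison} and multiply by $e^{-itA_n/B_n}$ to obtain~\eqref{eq:reduction}.

\step{2}{The case $\alpha<2$.}
We have $|\phi(y)|\leq C(y^p\wedge y^q)$ with $q<\alpha<p$: take $(p,q)=(1,0)$, $(2,0)$ or $(2,1)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $0<\e<1<L$, Fubini's theorem and the bound in~\eqref{eq:T} give
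\[
\int_{(0,\e]\cup(L,\infty)}|\phi|\dd\upsilon_n\leq C\big(\e^{p-\alpha}+L^{q-\alpha}\big)
\]
uniformly in $n$, and the same bound holds for $\upsilon_\alpha$. On $(\e,L]$, the function $\phi$ is bounded with at most one discontinuity, so weak convergence applies. Hence $\int\phi\dd\upsilon_n\to\int\phi\dd\upsilon_\alpha$, and~\eqref{eq:reduction} converges to the right-hand side of~\eqref{eq:Zchar}.

It remains to identify the limit. The expression in brackets in~\eqref{eq:Z} has characteristic function $\exp\int_{(\e,\infty)}\phi\dd\upsilon_\alpha$. Its increment between $\e'<\e$ and $\e$ has characteristic function $\exp\int_{(\e',\e]}\phi\dd\upsilon_\alpha$, which tends to $1$ as $\e\to0$. So the limit~\eqref{eq:Z} exists in probability and satisfies~\eqref{eq:Zchar}. This is the L\'evy--Khintchine formula of a totally right-skewed $\alpha$-stable law, and L\'evy's continuity theorem gives the stated convergence. For $\alpha<1$, monotone convergence gives $Z_\alpha=\int y\,N(\mathrm dy)$, and for $s>0$,
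\[
-\log\E[e^{-sZ_\alpha}]=\int_0^\infty(1-e^{-sy})\,\upsilon_\alpha(\mathrm dy)=s\int_0^\infty e^{-sy}y^{-\alpha}\dd y=\Gamma(1-\alpha)s^\alpha .
\]

\step{3}{The case $\alpha=2$.}
Now $|\phi(y)+\frac{t^2}2(y\wedge1)^2|\leq C(y^3\wedge y)$ and $T_n(y)\leq Cy^{-2}/\log n$. Therefore
\begin{align*}
\int(y^3\wedge y)\dd\upsilon_n&=\int_0^13y^2T_n(y)\dd y+\int_1^\infty T_n(y)\dd y\leq\frac C{\log n},\\
\int(y\wedge1)^2\dd\upsilon_n&=\frac n{B_n^2}\int_0^{B_n}2s\,\nu(f>s)\dd s\sim\frac{2c\log B_n}{c\log n}\to1 .
\end{align*}
Thus $\int\phi\dd\upsilon_n\to-t^2/2$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{remark}
Step~1 applies to any Borel function $f:M\to\mathbb R$ and any $B_n$ such that $B_n/\sqrt n\to\infty$ and $n\mu(1\wedge f^2/B_n^2)=O(1)$. For such an observable, and any centring, the conditioned sums have the same limit law as independent sums with marginal $\nu$, whenever either limit exists.
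\end{remark}

\section{Conditional CLT, large deviations and shrinking targets}\label{sec:further}

Nothing in this section is needed for Theorems~\ref{thm:ppp} and~\ref{thm:stable}.

\subsection{The central limit theorem}
On the scale $\sqrt n$, the term $\mu(uD_k)$ in~\eqref{eq:scalar} is no longer negligible. It produces the covariances.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We may assume that $\nu(g)=0$. Then $P^j(\eta g)=R_j(\eta g)$, so $G:=\sum_{j\geq1}P^j(\eta g)$ converges absolutely in $L^2(\mu)$ by Lemma~\ref{lem:L2}, and $\sigma_g^2=\nu(g^2)+2\mu(gG)$.

Fix $t\in\mathbb R$ and apply Lemma~\ref{lem:recursion} with $w=e^{itg/\sqrt n}$. Step~1 of the proof of Theorem~\ref{thm:comparison} uses only $|w|\leq1$ and $w\to1$ pointwise. It shows that $\|P|u|\|_\infty\to0$ and that the characteristic function of $n^{-1/2}S_ng$ equals $a_n+o(1)$. By dominated convergence, $\sqrt n\,u\to itg$ in $L^2(\mu)$ and $\nu(w)=1-t^2\nu(g^2)/(2n)+o(1/n)$. So~\eqref{eq:scalar} reads
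\[
a_{k+1}=\Big(1-\frac{t^2\sigma_g^2}{2n}\Big)a_k+e_k,\qquad e_k=\mu(uD_k)+\frac{t^2}n\mu(gG)a_k+o(1/n),
\]
uniformly in $k$. We claim that $\sum_{k<n}|e_k|\to0$.

Since $P=\Pi+R_1$ is bounded on $L^2(\mu)$, \eqref{eq:D} gives $|e_k|\leq C(\theta^kn^{-1/2}+n^{-1})$. This disposes of the terms with $k<\sqrt n$. Next, $|a_{k+1}-a_k|=|\mu(uF_k)|\leq Cn^{-1/2}$, so for $1\leq j<k$,
\[
\|F_{k-j}-a_k\eta\|_\infty\leq C\big(\theta^{k-j}+\|P|u|\|_\infty+jn^{-1/2}\big).
\]
For fixed $j$, it follows that $R_j(\sqrt n\,uF_{k-j})-ita_kR_j(\eta g)\to0$ in $L^2(\mu)$, uniformly in $k\geq\sqrt n$. Both terms have norm at most $C\theta^j$. Summing in~\eqref{eq:duhamel}, we get $\|\sqrt n\,D_k-ita_kG\|_2\to0$, and hence $e_k=o(1/n)$, uniformly in $k\geq\sqrt n$. This proves the claim.

Consequently $a_n\to e^{-t^2\sigma_g^2/2}$. A limit of characteristic functions has modulus at most one, so $\sigma_g^2\geq0$, and L\'evy's continuity theorem applies.
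\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem~\ref{thm:deviation}]
We may assume that $\nu(h)=0$ and $\|h\|_\infty\leq1$. Apply Lemma~\ref{lem:recursion} with $w=e^{th}$ and $|t|\leq1$, so that $|u|\leq2|t|$ and $\nu(w)\leq1+t^2$. Here $C$ is independent of $t$. Let $b_k:=\max_{j\leq k}a_j\geq1$ and $H_k:=\max_{j\leq k}\|F_j\|_\infty$. By~\eqref{eq:duhamel},
\[
\|D_k\|_\infty\leq C(\theta^k+|t|H_k),\qquad\text{and hence}\qquad H_k\leq Cb_k+C|t|H_k .
\]
Thus there is $t_0>0$ such that $H_k\leq Cb_k$ whenever $|t|\leq t_0$. For such $t$, \eqref{eq:scalar} gives $b_{k+1}\leq(1+Ct^2+C\theta^k)b_k$, so $H_n\leq Ce^{Ct^2n}$. As $P^n\1(x)\geq\eta(x)/\|\eta\|_\infty$, equation~\eqref{eq:FK} yields constants $C_x\geq1$ and $K\geq1/t_0$ with
\[
\E_{x,n}[e^{tS_nh}]\leq C_xe^{Kt^2n}.
\]
This bound also holds for $|t|>t_0$, since $|S_nh|\leq n$. Markov's inequality with $t=\pm\e/(2K)$ gives $\Prob_{x,n}(|S_nh|>\e n)\leq2C_xe^{-\e^2n/(4K)}$.
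\end{proof}

\subsection{Shrinking targets}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Since $\eta$ is continuous and $\eta(x_1)>0$, we have $\mu(U_n)\leq C\nu(U_n)=O(1/n)$ for large $n$. In particular, $\mu(\{x_1\})=0$. The continuous function $P\1_{\{x_1\}}\geq0$ therefore has zero $\mu$-integral, and vanishes on $M\setminus Z\subset\supp\mu$. It also vanishes on $Z$, being at most $P\eta/\eta(x_1)=\eta/\eta(x_1)$. So the chain started at $x\neq x_1$ almost surely never visits $x_1$, and we may replace $U_n$ by $U_n':=U_n\setminus\{x_1\}$.

For $s\in\mathbb R$, take $w_n:=1+(e^{is}-1)\1_{U_n'}$. Then $v_n\leq2\sqrt n\,\1_{U_n'}$ tends to zero pointwise and is bounded in $L^2(\mu)$. By Theorem~\ref{thm:comparison}, the characteristic function of the number of visits converges to $\exp(t(e^{is}-1))$.
\end{proof}

\appendix
\section{The spectral gap}\label{app:gap}

Theorem~\ref{thm:gap} is quoted from~\cite{CLOR} in~\cite[Sections~2.1 and~4.1]{BC}. The Perron--Frobenius argument below is standard, and we include it so that the form we use can be checked directly. It relies on the Krein--Rutman theorem~\cite{KR}: a compact positive operator on $\mathcal C^0(M)$ with spectral radius $\lambda>0$ has a non-negative eigenfunction and a positive eigenmeasure for the eigenvalue $\lambda$.

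\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By (H1) and Arzel\`a--Ascoli, $\cP$ maps bounded Borel functions compactly into $\mathcal C^0(M)$. Let $Y:=M\setminus Z$. Since $\cP^k\1>0$ on $Y$ for all $k$, we have $\cP(z,Y)=0$ for $z\in Z$. Together with (H2), this shows that $Y=\{\cP\1_Y>0\}$, which is open. Every eigenfunction with non-zero eigenvalue vanishes on $Z$, by the definition of $Z$.

\step{1}{Construction of $\lambda$, $\eta$ and $\mu$.}
Let $K\subset Y$ be a closed ball. By (H2) and compactness, $\sum_{n=1}^{n_0}\cP^n\1_K\geq\delta\1_K$ for some $n_0$ and $\delta>0$. So $\sum_{n=1}^{n_0}\cP^n$, and hence $\cP$, has positive spectral radius. Let $\lambda$ be the spectral radius of $\cP$, and take $\eta$ and a probability measure $\mu$ from the Krein--Rutman theorem. Then $\mu=\mu P\ll\rho$. By (H2), every non-zero continuous $g\geq0$ with $Pg=g$ is positive on $Y$; thus $\{\eta>0\}=Y$.

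If $Z\neq\varnothing$, the compact operator induced by $\cP$ on $\mathcal C^0(Z)$ has no non-zero eigenvalue, so its spectral radius is zero. As $\mu(\cP^k\1)=\lambda^k$, the measure $\mu$ is not carried by $Z$. By (H2), $Y\subset\supp\mu$. Normalise $\eta$ so that $\mu(\eta)=1$.

\step{2}{The eigenvalue $1$ of $P$ is simple.}
Suppose that $Pg=\zeta g$ with $|\zeta|=1$. The continuous functions $|g|\leq P|g|$ have the same $\mu$-integral and vanish on $Z$, so $P|g|=|g|$. If $\zeta=1$ and $g$ is real, then $g^+$ and $g^-$ are fixed by $P$, and by Step~1 one of them is zero. Applied to $g-\mu(g)\eta$, this shows that $g=\mu(g)\eta$. There is no Jordan block, because $\mu(Pg-g)=0\neq\mu(\eta)$ for all $g$.

\step{3}{There is no other eigenvalue of modulus one.}
Let $Pg=\zeta g$ with $|\zeta|=1$ and $g\neq0$. By Step~2, we may assume that $g=\eta\psi$ with $|\psi|=1$. Equality in $|Pg|\leq P|g|$ means that, for each $x\in Y$, we have $\psi(y)=\zeta\psi(x)$ for $P(x,\cdot)$-almost every $y\in Y$. Hence $P(\eta\psi^j)=\zeta^j\eta\psi^j$ for all $j\geq1$. By compactness, $\zeta$ has finite order $k$, and after passing to a power we may take $\zeta=e^{2\pi i/k}$. The sets
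\[
C_j:=\big\{x\in Y:\arg(\zeta^j\psi(x))\in[0,2\pi/k)\big\},\qquad j\in\mathbb Z/k\mathbb Z,
\]
partition $Y$. If $x\in C_{j+1}$, then $P(x,Y\setminus C_j)=0<P(x,Y)$. So all the $C_j$ are non-empty, and (H3) forces $k=1$.

\smallskip
It follows that $P-\Pi$ has spectral radius less than one on $\mathcal C^0(M)$, which is~\eqref{eq:gap} for continuous $g$. For bounded Borel $g$ and $k\geq1$, apply this to $Pg$; the case $k=0$ is trivial.
\end{proof}

\end{document}
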